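\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\gnp}{\mathcal{G}_{n,p}}
\newcommand{\eps}{\varepsilon}

\title{The Duration of Maker-Breaker Games Played on Random Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many moves Maker needs in the $(1:b)$ perfect matching, Hamiltonicity and $k$-connectivity games on $G\sim\gnp$. Let $1\le b\le(1-\eps)np/\ln n$, which is asymptotically the whole range in which she wins. We prove that she typically needs $(b/p)(np)^{o(1)}$ moves beyond the trivial bounds $n/2$, $n$ and $kn/2$, and $\Theta(b/p)$ extra moves if $b\ge\ln(np)$. In the unbiased games she wins asymptotically as fast as possible already at the hitting time of the necessary minimum degree, where the number of extra moves is $n/(\ln n)^{1+o(1)}$.
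\end{abstract}

\section{Introduction}

In a $(1:b)$ \emph{Maker-Breaker game} on a graph $G$ with $n$ vertices, two players take turns claiming free edges of $G$. Breaker starts and claims $b$ edges per turn, and Maker claims one. Maker wins as soon as her graph contains a prescribed structure. We consider the \emph{perfect matching} game, the \emph{Hamiltonicity} game and, for fixed $k\ge2$, the \emph{$k$-connectivity} game, in which she needs a spanning $k$-vertex-connected graph. We put $k=1$ in the first game and $k=2$ in the second. In each case Maker must reach minimum degree $k$, which takes at least $kn/2$ moves. We define her \emph{waste} by
\[
w(G,b)=\min\{t:\text{Maker has a strategy to win within $t$ moves}\}-\frac{kn}{2},
\]
with $w(G,b)=\infty$ if she cannot win. In the perfect matching game $n$ is even, although our upper bounds also hold for odd $n$ and matchings of size $\lfloor n/2\rfloor$.

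On the complete graph the unbiased waste is at most $1$ in all three games \cite{HKSS,HS,FH}. For the first two games with bias $b$, Mikala\v{c}ki and Stojakovi\'c \cite{MS} proved upper bounds and the lower bound $\Omega(b)$. Brustle et al.\ \cite{B1,B2} showed that the waste is $o(n)$ for biases up to $(1-o(1))n/\ln n$.

Games on the random board $G\sim\gnp$ were introduced by Stojakovi\'c and Szab\'o \cite{SS}. Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK} proved that in the random graph process Maker typically starts to win the unbiased games exactly when the minimum degree reaches $2k$. Ferber, Glebov, Krivelevich and Naor \cite{FGKN} proved that the threshold bias is $(1+o(1))np/\ln n$ when $p=\omega(\ln n/n)$, and that for every $p$ Breaker typically isolates a vertex if $b\ge(1+\eps)np/\ln n$. Neither paper gives asymptotically optimal bounds on the duration.

Such bounds were obtained by Clemens, Ferber, Krivelevich and Liebenau \cite{CFKL}. They showed that $w(G,b)=o(n)$ for constant $b$ and $p\ge\ln^K n/n$, where $K>12$ for perfect matchings and $K>100$ for the other two games. To our knowledge this has not been improved. They raised the following two problems.
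\begin{description}
\item[$(i)$] Can Maker still win fast when $p=(1+\eps)\ln n/n$, or can Breaker delay her by linearly many moves?
\item[$(ii)$] How large is the error term? Could it be independent of $n$?
\end{description}

We solve the first problem, and we solve the second up to a factor $(np)^{o(1)}$. Each of the following statements applies to all three games. Throughout, $d=np$.

\begin{theorem}\label{t:maker}
Fix $\eps>0$, let $1\le b\le(1-\eps)d/\ln n$ and let $G\sim\gnp$. Then a.a.s.
\[
w(G,b)=O\left(\frac{b+\ln d}{p}\right)=o(n).
\]
\end{theorem}

\begin{theorem}\label{t:hit}
Let $G$ be the first graph of minimum degree $2k$ in the random graph process. Then a.a.s.
\[
\frac{n}{(\ln n)^{1+o(1)}}\le w(G,1)=O\left(\frac{n\ln\ln n}{\ln n}\right).
\]
\end{theorem}

\begin{theorem}\label{t:breaker}
Let $d\to\infty$ and $G\sim\gnp$. Then a.a.s.
\[
w(G,1)\ge\frac1p\,d^{-O(\ln\ln\ln d/\ln\ln d)},
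\]
and for $2\le b\le d$, a.a.s.
\[
w(G,b)=\Omega\left(\frac bp\,e^{-24\sqrt{(\ln d)/b}}\right).
\]
\end{theorem}

Theorems \ref{t:maker} and \ref{t:breaker} together give the following.

\begin{corollary}\label{c:main}
Under the assumptions of Theorem \ref{t:maker}, a.a.s.\ $w(G,b)=(b/p)\,d^{o(1)}$. If in addition $b\ge\ln d$, then a.a.s.\ $w(G,b)=\Theta(b/p)$.
\end{corollary}

By \cite{FGKN}, the range of $b$ in Theorem \ref{t:maker} is asymptotically best possible. The time in Theorem \ref{t:hit} is exactly best possible, since Breaker wins on every board of minimum degree below $2k$. The error term does depend on $n$, even in the unbiased games: for $p=n^{-\alpha}$ with $0<\alpha<1$ it is $n^{\alpha+o(1)}$. For $b=o(\ln d)$ we do not determine its exact order.

As in \cite{CFKL}, Maker first builds most of her target greedily and then completes it with an expander on few vertices. We choose the location of the expander only after the greedy stage, and we let its edges enter the structure already built. We use several known ideas: box games \cite{CE}, priority for the most endangered vertex \cite{GS}, randomly chosen edges followed by boosters \cite{Kri}, a union bound over sparse subgraphs to find boosters in a random board (as in \cite{FGKN}), and the separate treatment of vertices of small degree \cite{BFHK}. Breaker's unbiased strategy uses a potential in the spirit of Erd\H{o}s and Selfridge \cite{ES} to cut the remaining board into small pieces, each of which costs Maker an extra move.

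Section \ref{s:aux} develops Maker's tools. Sections \ref{s:ham} and \ref{s:con} prove the upper bounds, Section \ref{s:breaker} proves the lower bounds, and Section \ref{s:open} lists open problems.

\subsection{Notation and terminology}

We write $e(X)$ for the number of edges of the board inside $X$, and $e(X,Y)$ for the number between disjoint sets $X$ and $Y$. Maker's graph is $M$. An edge is \emph{claimed} if it belongs to either player and \emph{free} otherwise. A \emph{linear forest} is a disjoint union of paths, possibly trivial. Implicit constants depend only on $k$ and $\eps$ unless stated otherwise. We assume that $n$ is large and ignore rounding where it does not matter.

Maker may pass, and a pass counts as a move; this gives her no advantage. She will also randomize. If she wins within $t$ moves with positive probability against every fixed strategy of Breaker, then she has a deterministic strategy that wins within $t$ moves, because the game is finite and has perfect information.

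\section{Auxiliary results}\label{s:aux}

We prove the two upper bounds together, in the following settings.
\begin{description}
\item[(I)] The assumptions of Theorem \ref{t:maker} hold, with $\eps<1/2$. We put $G^-=G^+=G$.
\item[(II)] We have $b=1$ and $p=\ln n/n$, and $G$ is as in Theorem \ref{t:hit}. We couple the process with $G^-\sim\gnp$ and $G^+\sim\mathcal G_{n,2p}$ in the usual way. A.a.s.\ $G^-$ has minimum degree at most $1$ and $G^+$ has minimum degree at least $2k$ (see \cite{Bol}), so $G^-\subseteq G\subseteq G^+$.
\end{description}
Define the constants
\[
h=2k+2,\qquad K=h+2,\qquad c=\frac1{400h},\qquad\gamma=\frac{c}{20kK},\qquad K'=\frac8\gamma,
\]
and put
\[
s=\frac{100(b+\ln d)}{p},\qquad r=Cs.
\]
Here $C$ is a large constant that is chosen last. In Sections \ref{s:aux}--\ref{s:con}, implicit constants do not depend on $C$. Note that $s\to\infty$, $r=o(n)$, $b=o(d)$ and $en/s\le d$. Our aim is to show that $w(G,b)=O(r)$.

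\subsection{Properties of the board}

We use the standard bounds for a binomial variable $\xi$ with mean $\mu$ (see \cite{JLR}). These are $\Pr(\xi<\mu/2)\le e^{-\mu/8}$, $\Pr(\xi>2\mu')\le e^{-\mu'/3}$ for $\mu'\ge\mu$, $\Pr(\xi\ge a)\le(e\mu/a)^a$ for $a>0$, and $\Pr(\xi\le a)\le e^{-\mu}(e\mu/a)^a$ for $0<a\le\mu$. By the third, the probability that some set of $x$ vertices of $\mathcal G_{n,q}$ spans more than $\rho x$ edges is at most
\begin{equation}\label{e:sparse}
\binom nx\left(\frac{eqx}{2\rho}\right)^{\rho x}\le\left[\frac{e^2nq}{2\rho}\left(\frac{eqx}{2\rho}\right)^{\rho-1}\right]^x.
\end{equation}

A \emph{bundle of order $x$} consists of a set of $x$ vertices and a sequence of $K$ edges at each of them, such that these $Kx$ edges are distinct and have at most $hx$ other endpoints altogether.

\begin{lemma}\label{l:board}
There are constants $\delta,\eta\in(0,1/2)$ such that a.a.s.\ $G$ has the following properties.
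\begin{description}
\item[(A1)] If $X,Y$ are disjoint and $|X|,|Y|\ge s$, then $p|X||Y|/2\le e(X,Y)\le4p|X||Y|$.
\item[(A2)] Every set $X$ satisfies $e(X)\le10p|X|\max\{|X|,s\}$.
\item[(A3)] Define $\lambda>1$ by $b(1-1/\lambda)=1-\eta$. There is a set $S$ of vertices, empty in setting (I), such that
\[
\sum_{v\notin S}\lambda^{6\delta d-\deg(v)}\le1.
\]
The vertices of $S$ have degree at least $2k$ and pairwise distance at least $3$. The set $L=S\cup N(S)$ has size $o(s)$, and every vertex outside $S$ has at most one neighbor in $L$.
\item[(A4)] The numbers $B_x$ of bundles of order $x$ in $G$ satisfy $\sum_{x=1}^{3r}B_x(\delta d)^{-Kx}=o(1)$.
\end{description}
\end{lemma}

\begin{proof}
By averaging, it suffices to prove (A1) for $|X|=|Y|=s$. The failure probability is then at most $2d^{2s}e^{-ps^2/8}=o(1)$. For (A2), apply \eqref{e:sparse} to $G^+$ with $\rho=10p\max\{x,s\}\ge1000\ln d$. The bracket is at most $1/d$, and we sum over $x$.

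For (A3) in setting (I), let $\eta=\eps/2$, $\delta=\eps^2/48$ and $\theta=(1-\eta)/b$. Then $\theta d\ge(1+\eps/2)\ln n$, so
\[
\mathbb E\sum_v\lambda^{-\deg(v)}=n(1-p\theta)^{n-1}\le3ne^{-\theta d}\le3e^{-\eps\theta d/3}.
\]
Hence a.a.s.\ the sum is at most $e^{-\eps\theta d/4}$. Since $\ln\lambda\le\theta/(1-\theta)\le2\theta/\eps$, this is at most $\lambda^{-6\delta d}$.

In setting (II), let $\eta=e^{-200}$ and $\delta=1/1200$, and let $S$ consist of the vertices of degree less than $d/100$ in $G^-$. Then $\lambda=e^{200}$, and each term of the sum is at most $1/n$. A given vertex has fewer than $d/100$ neighbors in $G^-$ outside a given set of at most five vertices with probability at most $n^{-0.9}$. So the expected number of paths of length at most $4$ in $G^+$ with both ends in $S$ is $O(nd^4n^{-1.8})=o(1)$. The expected number of cycles of length at most $4$ meeting $S$ is $O(d^4n^{-0.9})=o(1)$. Also, a.a.s.\ $|S|\le n^{0.2}$ and $G^+$ has maximum degree $O(\ln n)$. The remaining assertions of (A3) follow.

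Finally, since $K=h+2$, the expectation of the $x$-th term of (A4), counted in $G^+$, is at most
\[
\binom nx\binom n{hx}\left(\frac{2phx}{\delta d}\right)^{Kx}=\bigl(O(x/n)\bigr)^x.
\]
Now (A4) follows from Markov's inequality.
\end{proof}

Until the end of Section \ref{s:con} we assume that $G$ satisfies (A1)--(A4).

\subsection{The degree game}

During the first two stages of her strategy Maker runs the following defence. She maintains a growing set $Z\subseteq V\setminus S$ of \emph{guarded} vertices, initially empty. Just before each of her moves she \emph{updates} $Z$ in three steps:
\begin{itemize}
\item she adds every vertex outside $S$ that meets at least $\delta d$ claimed edges;
\item she adds any vertices outside $S$ that her main strategy \emph{requests};
\item as long as some vertex outside $S\cup Z$ has at least $\delta d$ neighbors in $Z$, she adds it.
\end{itemize}
She forfeits if more than $kn$ rounds are played or more than $r$ vertices are requested. We will see that neither happens.

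Let $Z_0$ be the guarded set before an update and let $Z_1$ be the set of new vertices. Maker orients $G[Z_1]$ with all in-degrees at most $\delta d$. The \emph{box} of $v\in Z_1$ consists of the currently free edges $vu$ with $u\notin L\cup Z_0$, except those oriented into $v$. All boxes are pairwise disjoint. A guarded vertex is \emph{waiting} until Maker has claimed $K$ edges of its box. The \emph{weight} of a waiting vertex is $\lambda^{-f}\eta^j$, where $f$ is the number of edges of its box not claimed by Breaker and $j$ is the number claimed by Maker.

Maker follows the first applicable rule below.
\begin{description}
\item[(D1)] If Breaker has just claimed an edge at some $v\in S$ with $\deg_M(v)<k$, she claims a free edge at $v$.
\item[(D2)] If some vertex is waiting, she takes a waiting vertex $v$ of largest weight and claims a uniformly random free edge of its box.
\item[(D3)] If some $v\in S$ has $\deg_M(v)<k$, she claims a free edge at $v$.
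\end{description}
These moves are \emph{defensive}, and there are at most $K|Z|+k|S|$ of them. For $v\in S\cup Z$, let $N^+(v)$ be the set of other endpoints of the edges claimed for $v$ by these rules. We write $N^+(X)=\bigcup_{v\in X}N^+(v)$. When no rule applies, Maker makes a \emph{main move}.

\begin{lemma}\label{l:defence}
The following hold for every main strategy and every strategy of Breaker.
\begin{enumerate}
\item[(a)] If $q$ vertices have been requested so far, then $|Z|\le2q+O(s)$. The required orientations exist.
\item[(b)] Maker can always follow (D1)--(D3), and in (D2) she has at least $\delta d$ choices.
\item[(c)] With probability $1-o(1)$, at all times every set $X$ of guarded vertices that are not waiting satisfies $|N^+(X)|\ge h|X|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The number $a$ of vertices added in the first two steps of all updates so far is at most $q+2(b+1)kn/(\delta d)=q+O(s)=o(n)$. If more than $a$ vertices had been added in the third step, we would get a set of $2a$ vertices spanning at least $a\delta d$ edges, contrary to (A2). So $|Z|\le2a$. By (A2) again, every subgraph of $G[Z]$ has a vertex of degree at most $\delta d$, which gives the orientations.

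(b) After each move of Maker, a vertex $v\in S$ with $\deg_M(v)<k$ meets no more edges of Breaker than of Maker. As $\deg(v)\ge2k$, she can follow (D1) and (D3).

Just before the preceding move of Maker, a newly guarded vertex $v$ met fewer than $\delta d$ claimed edges and had fewer than $\delta d$ neighbors in $Z_0$. So its box has at least $\deg(v)-3\delta d-b-2\ge\deg(v)-4\delta d$ edges. This also holds at the first update.

Let $\Phi$ be the total weight of the waiting vertices. We claim that after each move of Maker,
\begin{equation}\label{e:pot}
\Phi\le\sum_{v\in Z}\lambda^{4\delta d-\deg(v)}\le\lambda^{-2\delta d}.
\end{equation}
The second inequality is (A3). For the first, consider one round, and let $\omega$ be the largest weight after Breaker's move. Each of his edges lies in at most one box and raises $\Phi$ by at most $(1-1/\lambda)\omega$. So his move raises $\Phi$ by at most $(1-\eta)\omega$. The update adds at most the new terms of the sum in \eqref{e:pot}. A move by (D2) lowers $\Phi$ by at least $(1-\eta)\omega$. If Maker uses (D1), then $b=1$ and Breaker's edge lies in no box. In every other case no vertex is waiting. This proves \eqref{e:pot}.

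Hence every weight is at most $\lambda^{b-2\delta d}$ when Maker is about to move. Since $\ln\lambda\ge1/(2b)$, every waiting vertex then has
\[
f\ge2\delta d-b-2bK\ln(1/\eta)\ge\delta d+K.
\]

(c) If the assertion fails, then Maker's choices for $X$ form a bundle of order $x=|X|\le3r$. By (b), she chooses a given bundle with probability at most $(\delta d)^{-Kx}$. Now apply (A4).
\end{proof}

\subsection{Almost perfect matchings}

In the next lemma Maker builds a matching one edge at a time, while an opponent \emph{blocks} edges, which she may then not use. A \emph{break} is the interval between two consecutive choices of Maker. Implicit constants in the lemma may depend on $a$.

\begin{lemma}\label{l:greedy}
Let $a\ge1$ be a constant and let $A,B$ be disjoint sets of size $t_0$. Suppose that at most $abt_0$ edges are blocked initially and that, for every $j$, at most $ab(j+s)$ edges are blocked during any $j$ breaks, consecutive or not. Then Maker can build a matching of size $t_0-O(s)$ between $A$ and $B$.
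\end{lemma}

\begin{proof}
Maker performs steps $t=t_0,t_0-1,\dots$. Before step $t$ she has \emph{active} sets $A_t\subseteq A$ and $B_t\subseteq B$ of size $t$, and in the step she removes one vertex from each. We consider only edges between the active sets. Let $\beta_t$ be the number of blocked ones just before step $t$. The step is \emph{urgent} if some active vertex has fewer than $pt/8$ unblocked edges.
\begin{itemize}
\item In an urgent step Maker selects such a vertex $v$. If $v$ has an unblocked edge, she takes one and removes its endpoints. Otherwise she removes $v$ and any vertex of the other side, and the step is \emph{idle}.
\item In any other step she takes an unblocked edge that meets as many blocked edges as possible, and removes its endpoints.
\end{itemize}
\emph{Phase $T$}, for $T=t_0,t_0/2,t_0/4,\dots$, consists of the steps $T/2<t\le T$. Maker plays all phases with $T\ge C_0s$, where $C_0$ is large in terms of $a$. It suffices to show that $O(s)$ steps are idle.

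We prove by induction that $\beta_T\le10abT$ and that phase $T$ has at most $2as$ urgent steps. Assume the bound on $\beta_T$. Then at most $11abT$ edges between $A_T$ and $B_T$ are blocked by the end of the phase. Let $X$ be the set of vertices of $A$ selected in its urgent steps. If $|X|\ge s$, then $e(X,B_{T/2})\ge p|X|T/4$ by (A1), and at least $p|X|T/8$ of these edges get blocked. Thus $|X|\le\max\{s,88ab/p\}\le as$. The same holds for $B$, which bounds the number of urgent steps.

In a non-urgent step the chosen edge meets at least $3\beta_t/(2t)$ blocked edges. This is clear if some vertex meets at least $2\beta_t/t$ of them, as that vertex has an unblocked edge. Otherwise, by averaging, at least $t/5$ vertices on each side meet at least $3\beta_t/(4t)$ blocked edges each. By (A1) there are at least $pT^2/200>11abT$ edges between these two sets, and one of them is unblocked.

The sum of $1/t$ over the non-urgent steps of the phase is at least $0.68$ when $C_0$ is large. Therefore
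\[
\beta_{T/2}\le e^{-1.02}\beta_T+abT\le5abT,
\]
which completes the induction.

At most $2as$ steps precede the first non-urgent step. Consider a later idle step, in phase $T$, with selected vertex $v$. The last non-urgent step $t'$ before it lies in this phase or the previous one. At step $t'$ the vertex $v$ had at least $pT/16$ unblocked edges, and it has since lost them all.

Let $Y$ be the set of vertices removed in the urgent steps of these two phases, so $v\in Y$ and $|Y|\le8as$. Apart from at most one edge lost in step $t'$, each lost edge either lies inside $Y$ or was blocked in the break just before one of these urgent steps. By (A2) and our assumption, there are only $O(ps^2+bs)=O(ps^2)$ such edges. So phase $T$ has $O(s^2/T)$ such idle steps, and summing over the phases gives $O(s)$.
\end{proof}

\begin{corollary}\label{c:greedy}
While no vertex is requested, Maker can use her main moves to build either of the following, adding an edge to it in every main move:
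\begin{enumerate}
\item[(a)] a matching that misses $O(s)$ vertices of two given disjoint sets of equal size $\Omega(n)$, with all edges going between the two sets;
\item[(b)] a linear forest on a given set of size $\Omega(n)$ in which all but $O(s)$ vertices have degree $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Regard claimed edges as blocked. Initially there are $O(bn)$ of them. By Lemma \ref{l:defence} there are $O(s)$ defensive moves in total, so $O(b(j+s))$ edges are claimed during any $j$ breaks. Hence Lemma \ref{l:greedy} gives (a).

For (b), split the set into halves and apply (a). Then build a second matching between the covered vertices of the two halves, blocking in addition every edge that joins the two ends of a path of the current forest. This blocks at most one more edge per break, so Lemma \ref{l:greedy} still applies.
\end{proof}

\subsection{Expanders}

\begin{lemma}\label{l:expander}
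Suppose that at most $kn/2+O(s)$ rounds have been played and no vertex has been requested. Let $P$ be a graph of maximum degree at most $k$, let $D$ be a set of $O(s)$ vertices, and let $R$ be a set of $r$ vertices that meets $O(br)$ claimed edges. Then, with probability $1-o(1)$, within $3K'r$ further rounds Maker obtains a set $W\supseteq R\cup D$ and, for each $v\in W$, a set $N^+(v)\subseteq W$ of at most $K'$ neighbors of $v$ in $M$, such that:
\begin{description}
\item[(E1)] $|W\setminus R|\le cr/2$;
\item[(E2)] $|N^+(X)\setminus X|\ge k|X|$ for every $X\subseteq W$ with $|X|\le cr$;
\item[(E3)] if $u\in N^+(W)\setminus R$, then all $P$-neighbors of $u$ lie in $W$.
\end{description}
\end{lemma}

\begin{proof}
At any moment let $Q=N^+(S\cup Z)$ and
\[
W=R\cup D\cup S\cup Z\cup Q\cup N_P(Q).
\]
This set only grows. In a main move Maker takes a vertex $v\in W\setminus(S\cup Z)$ for which she has made fewer than $K'$ such moves, and claims a uniformly random free edge from $v$ to $R\setminus L$. We call it an \emph{$R$-edge of $v$}. A vertex with $K'$ such edges is \emph{treated}. At each update she makes the following requests.
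\begin{description}
\item[(R1)] She requests every vertex outside $S$ with fewer than $pr/8$ free edges to $R\setminus L$.
\item[(R2)] As long as there is a set $X$ of at most $cr$ treated, unguarded vertices whose $R$-edges have fewer than $h|X|$ other endpoints, she requests $X$ and adds it to $Z$.
\end{description}
By (R1), each main move has at least $pr/8$ choices. Maker stops when, after an update, no defensive move is due and all vertices of $W\setminus(S\cup Z)$ are treated.

We first bound the requests of type (R2). Fix $Y\subseteq R$ of size $r/200$. Call a vertex \emph{$Y$-heavy} if it has more than $pr/16$ neighbors in $Y$. There are fewer than $s$ such vertices, since by (A1) and (A2) every set $X$ of size $s$ satisfies
\[
e(X,Y\setminus X)+2e(X)\le psr/50+20ps^2<psr/16.
\]
Given the past, an $R$-edge of any other vertex ends in $Y$ with probability at most $1/2$.

Number the vertices in the order in which they receive their first $R$-edge. Consider the event that, for some $Y$, some $\gamma r/2$ of the first $2r$ vertices are treated, are not $Y$-heavy, and have all their $R$-edges ending in $Y$. By a union bound over $Y$ and the set of indices, its probability is at most
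\[
2^r\cdot2^{2r}\cdot2^{-K'\gamma r/2}=2^{-r}.
\]
Assume that this event does not occur and that Lemma \ref{l:defence}(c) holds.

Then, as long as $|W|\le2r$, at most $\gamma r$ vertices are requested by (R2). Indeed, when this number is first exceeded, the union of the requested sets has size between $\gamma r$ and $2cr$. Its $R$-edges end in at most $2hcr=r/200$ vertices. Removing the heavy vertices yields the excluded event.

We now show by induction that $|Z|\le3\gamma r$ after every update. Suppose this has held so far. Then
\[
|W\setminus R|\le(1+(k+1)K)\,3\gamma r+O(s)\le cr/2,
\]
and the procedure has lasted at most $K'|W|+K|Z|+k|S|+1\le3K'r$ rounds. So $O(br)$ claimed edges meet $R$.

By (A1), fewer than $s$ vertices have fewer than $pr/4$ neighbors in $R\setminus L$. Every other vertex requested by (R1) has at least $pr/8$ claimed edges to $R$, so there are $O(b/p)=O(s)$ of those. In total at most $\gamma r+O(s)$ vertices are requested. Lemma \ref{l:defence}(a) gives $|Z|\le2\gamma r+O(s)\le3\gamma r$, as $C$ is large. In particular Maker does not forfeit, she stops within $3K'r$ rounds, and (E1) holds.

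For $v\in W\setminus(S\cup Z)$, let $N^+(v)$ be the set of other endpoints of its $R$-edges. Then $N^+(W)\subseteq Q\cup R$, which gives (E3).

For (E2), split $X$ into $X_0=X\cap S$, $X_1=X\cap Z$ and the remainder $X_2$. By Lemma \ref{l:defence}(c) and (R2),
\[
|N^+(X_1\cup X_2)|\ge h\max\{|X_1|,|X_2|\}\ge(k+1)|X_1\cup X_2|,
\]
and this neighborhood avoids $L$. By (A3), $N^+(X_0)$ consists of $k|X_0|$ vertices of $L\setminus S$. Neither neighborhood meets $X_0$. Hence $|N^+(X)\setminus X|\ge k|X_0|+k|X_1\cup X_2|$.
\end{proof}

\section{The Perfect Matching and Hamiltonicity Games}\label{s:ham}

In this section $k\in\{1,2\}$, and the \emph{target} is a matching of size $\lfloor n/2\rfloor$ or a Hamilton cycle, respectively. For a graph $H$ on $V$ and a set $W\subseteq V$, let $\mu(H,W)$ be the least number of pairs inside $W$ whose addition to $H$ creates a target. A \emph{booster} for $(H,W)$ is a pair inside $W$ whose addition to $H$ lowers $\mu(H,W)$.

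For each spanning linear forest $P$, fix a listing of $V$ in which every edge of $P$ joins consecutive vertices. Cut the list into $J=\lfloor n/r\rfloor$ \emph{blocks} of $r$ consecutive vertices, ignoring the remainder. Call a block $R$ \emph{poor} if there are a set $W\supseteq R$ with $|W|\le2r$ and a set $E$ of at most $3K'r$ edges of $G$ with the following property: at least $c^2r^2/8$ pairs inside $R$ are boosters for $(P\cup E,W)$, but fewer than $pc^2r^2/20$ of these boosters are edges of $G$.

\begin{lemma}\label{l:poor}
A.a.s., for every spanning linear forest $P\subseteq G$, fewer than $J/2$ blocks are poor.
\end{lemma}

\begin{proof}
A counterexample consists of $P$, a choice of $J/2$ blocks $R_i$, and corresponding sets $W_i$ and $E_i$. Fix such data in the complete graph. The graph $\Gamma=P\cup\bigcup_iE_i$ has at most $4K'n$ edges. The blocks are disjoint and $r\to\infty$, so at least
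\[
Jc^2r^2/16-4K'n\ge Jc^2r^2/20
\]
of the relevant boosters lie outside $\Gamma$. Fewer than $Jpc^2r^2/40$ of them may be edges of $G^-$. This event has probability at most $e^{-c^2prn/200}$ and is independent of the event $\Gamma\subseteq G^+$.

Given $\Gamma$, there are at most $2^{4K'n}$ choices for $P$ and $2^J$ choices for the blocks. There are at most $d^{2r}$ choices for each $W_i$ and $d^{3K'r}$ for each $E_i\subseteq\Gamma$. Moreover,
\[
\sum_\Gamma\Pr(\Gamma\subseteq G^+)\le\sum_{j\le4K'n}\frac{(nd)^j}{j!}\le e^nd^{4K'n}.
\]
So a counterexample exists with probability at most $\exp(O(n\ln d)-c^2prn/200)+o(1)$. This is $o(1)$ because $pr\ge100C\ln d$.
\end{proof}

\begin{proof}[Proof of the upper bounds for perfect matchings and Hamilton cycles]
Assume that $G$ also satisfies Lemma \ref{l:poor}. Maker plays in three stages, passing once between stages if necessary.

\medskip\noindent\textbf{Stage I:} Using Corollary \ref{c:greedy}, she builds a matching ($k=1$) or a linear forest ($k=2$), which we regard as a spanning graph $P$. The set $D$ of vertices of $P$-degree less than $k$ has size $O(s)$. This takes at most $kn/2+O(s)$ rounds.

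\medskip\noindent\textbf{Stage II:} So far $O(bn)$ edges have been claimed, so at least three quarters of the blocks meet only $O(br)$ claimed edges each. Maker chooses such a block $R$ that is not poor. She adds to $D$ the at most two vertices next to $R$ in the list and applies Lemma \ref{l:expander}. Together with (E3), this ensures that
\begin{equation}\label{e:closed}
\text{all $P$-neighbors of vertices of $N^+(W)$ lie in $W$.}
\end{equation}
Let $E$ be the set of edges $vu$ with $v\in W$ and $u\in N^+(v)$, so $|E|\le2K'r$.

\medskip\noindent\textbf{Stage III:} Maker abandons the defence. As long as $\mu(P\cup E,W)>0$, she claims a free booster inside $R$ and adds it to $E$.

\medskip
Since $D\subseteq W$, initially $\mu(P\cup E,W)\le|D|\le r$. So Stage III lasts at most $r$ rounds. Throughout it $|E|\le3K'r$, and $O(br)<pc^2r^2/20$ edges inside $R$ are claimed. As $R$ is not poor, it remains to show that $R$ contains at least $c^2r^2/8$ boosters whenever $\mu=\mu(P\cup E,W)>0$.

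Add $\mu$ pairs inside $W$ to $P\cup E$ to create a target. Delete one of these pairs, $xy$, and call the resulting graph $H$. Then $H$ contains no target, and every pair inside $W$ that completes a target in $H$ is a booster. All edges of $H$ outside $P$ lie inside $W$. So by \eqref{e:closed}, all $H$-neighbors of vertices of $N^+(W)$ lie in $W$.

Suppose first that $k=2$. Then $H$ has a Hamilton path from $y$ to $x$, and we apply P\'osa's rotations \cite{Posa} with $y$ fixed. If the current path ends at $z\in W$ and $u\in N^+(z)$ is not the predecessor of $z$, we may add $zu$ and delete the edge from $u$ to its successor. The successor becomes the new end, and it lies in $W$. Let $X\subseteq W$ be the set of ends obtainable in this way, including $x$.

Every $u\in N^+(X)\setminus X$ is next to a vertex of $X$ on the original path. Otherwise, since each deleted edge contains a vertex of $X$, the vertex $u$ has the same neighbors on all the paths obtained. A rotation at $u$ would then put one of these neighbors into $X$, a contradiction. Since $x$ has only one neighbor on the original path, $|N^+(X)\setminus X|<2|X|$.

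Suppose next that $k=1$. Then $H$ has a matching of size $\lfloor n/2\rfloor-1$ that misses $x$ and $y$. We keep $y$ uncovered and move the other uncovered vertex $z$, initially $x$. Every $u\in N^+(z)$ is covered by some edge $uu'$, since $H$ contains no target. Replacing $uu'$ by $zu$ uncovers $u'\in W$. Let $X\subseteq W$ be the set of vertices reached, including $x$. Again each deleted edge contains a vertex of $X$. So every $u\in N^+(X)\setminus X$ was originally matched to a vertex of $X$, and $|N^+(X)\setminus X|<|X|$.

In both cases (E2) gives $|X|>cr$, and then (E1) gives $|X\cap R|\ge cr/2$. For each $x'\in X\cap R$, take the corresponding path or matching and repeat the argument, now fixing $x'$ and moving $y$. This yields at least $cr/2$ vertices $y'\in R$ for which $x'y'$ is a booster. Hence $R$ contains at least $c^2r^2/8$ boosters, and Maker wins within $kn/2+O(r)$ moves.
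\end{proof}

\section{The $k$-Connectivity Game}\label{s:con}

The graph built in Stage I below is an approximate version of the one used in \cite{FH,CFKL}.

\begin{proof}[Proof of the upper bounds for $k$-connectivity]
Fix disjoint sets $V_1,\dots,V_{k-1}$ of size $\lfloor n/(k-1)\rfloor$. Maker again plays in three stages.

\medskip\noindent\textbf{Stage I:} Using Corollary \ref{c:greedy} repeatedly, she builds a linear forest in each $V_i$ and a matching between each two of these sets. Their union $P$ has maximum degree at most $k$, and the set $D$ of vertices of $P$-degree less than $k$ has size $O(s)$. This takes at most $kn/2+O(s)$ rounds.

\medskip\noindent\textbf{Stage II:} By averaging, some set $R$ of $r$ vertices meets $O(br)$ claimed edges. Maker applies Lemma \ref{l:expander} with this set.

\medskip\noindent\textbf{Stage III:} Call a pair of disjoint sets $X,Y\subseteq R$ of size $cr/2$ \emph{open} if Maker has no edge between them. She abandons the defence and repeatedly claims a free edge that joins as many open pairs as possible, until none is left.

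\medskip
During the first $200r/c^2$ rounds of Stage III, only $O(br)$ edges inside $R$ are claimed. By (A1), every open pair is then joined by at least $pc^2r^2/16$ free edges, while $e(R)\le10pr^2$ by (A2). So each move closes at least a $c^2/160$ fraction of the open pairs. There are at most $3^r$ pairs, so the stage ends within $200r/c^2$ rounds.

Now let $T$ be any set of at most $k-1$ vertices. The vertex set $X$ of a component of $M[W\setminus T]$ satisfies $N^+(X)\setminus X\subseteq T$. So $|X|>cr$ by (E2), and $|X\cap R|\ge cr/2$ by (E1). Since no pair is open, $M[W\setminus T]$ is connected.

A vertex $v\in V_i\setminus W$ has $k$ paths in $P$ to $D\subseteq W$ that share only $v$. Two of them follow its path in $V_i$ to the two ends. For each $j\ne i$, another one takes the matching edge from $v$ to $V_j$ and then follows a path in $V_j$ to its end. If $v\notin T$, one of these $k$ paths avoids $T$. Vertices outside $\bigcup_iV_i$ lie in $D$. Hence $M-T$ is connected, and Maker has won within $kn/2+O(r)$ moves.
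\end{proof}

This proves Theorem \ref{t:maker} and the upper bound in Theorem \ref{t:hit}.

\section{Delaying Maker's Win}\label{s:breaker}

Breaker will only use the fact that Maker needs minimum degree $k$. Call a vertex \emph{deficient} while its degree in $M$ is less than $k$, and \emph{saturated} afterwards. A move of Maker is \emph{wasteful} if her edge meets a vertex that is already saturated. By summing degrees, a win with $j$ wasteful moves takes at least $kn/2+j/2$ moves.

Breaker can always force one wasteful move: when exactly two deficient vertices remain, he claims the edge between them if it is free. Thus $w(G,b)\ge1/2$ for every $G$.

\begin{lemma}\label{l:delay}
Let $\rho\ge2$ be an integer and let $m\le n$. Suppose that every set $X$ of at most $m$ vertices of $G$ spans at most $\rho|X|$ edges. Then:
\begin{enumerate}
\item[(a)] $w(G,1)\ge m/(4\Lambda)$, where $\Lambda=(100k\rho)^{(10\rho)^{16\rho}}$;
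\item[(b)] $w(G,b)\ge me^{-20\rho/b}$ for $2\le b\le\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $w(G,b)\ge1/2$, we may assume that $m\ge4$. Breaker plays arbitrarily until, at the start of his turn, at most $m$ vertices are deficient. Let $U$ be the set of these vertices and let $m_0=|U|\ge m/2$.

\medskip
(a) Let $\Delta_0=100k\rho$ and $\Delta_{i+1}=\Delta_i^{10\rho}$, so that $\Delta_{16\rho}=\Lambda$. We may assume that $m_0\ge\Lambda$, again because $w(G,1)\ge1/2$.

The degrees in $G[U]$ sum to at most $2\rho m_0$. So for some $i<16\rho$, the vertices with degree in $(\Delta_i,\Delta_{i+1}]$ have total degree at most $m_0/8$. Call them \emph{intermediate} and put $\Delta=\Delta_i$. Call the other vertices of $U$ \emph{low} if their degree in $G[U]$ is at most $\Delta$, and \emph{high} otherwise. At least $49m_0/50$ vertices are low, and at most $2\rho m_0/\Delta^{10\rho}$ are high.

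At any moment, let $F$ be the graph of free edges on the deficient low vertices, and let $u$ be its number of vertices. It has at most $\rho u$ edges and maximum degree at most $\Delta$. Breaker plays in three stages.

\medskip\noindent\textbf{Stage I:} He claims all free edges of $G[U]$ at intermediate vertices. This takes at most $m_0/8$ rounds, after which $u\ge m_0/2$.

\medskip\noindent\textbf{Stage II:} Let $\ell=4\rho$, and let $N$ be the current number of subtrees of $F$ with $\ell$ edges. As long as $N>0$, Breaker claims an edge that lies in as many of them as possible.

Each such tree is traced by a closed walk of length $2\ell$, so initially $N\le m_0\Delta^{2\ell}$. Breaker's edge lies in at least $N\ell/(\rho u)=4N/u$ trees. Maker creates no new tree and lowers $u$ by at most $2$. Since $1-4/u\le(1-2/u)^2$, the ratio $N/u^2$ does not increase from round to round. Thus $N\le4\Delta^{2\ell}u^2/m_0$.

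Put $u_*=m_0/(16\Delta^{2\ell})\ge4$. If $u$ drops to $u_*$ or below during this stage, then at that moment $u\ge u_*/2$ and $N\le u/4$. The stage then ends within $u/4$ more rounds. In any case it ends with $u\ge u_*/4$. Every component of $F$ now has at most $\ell$ vertices. Call these components \emph{cells}.

\medskip\noindent\textbf{Stage III:} Breaker selects a cell that contains a deficient vertex, and claims free edges between its deficient vertices as long as there are any. When at his turn there are none, he immediately selects a new cell containing a deficient vertex, and so on.

He spends at most $\rho\ell$ rounds on a cell. So each selection lowers the number of deficient vertices in unselected cells by at most $\ell+2\rho\ell\le12\rho^2$. Hence at least $u_*/(48\rho^2)$ cells are selected.

For each selected cell, consider the move with which Maker saturates its last deficient vertex. Her edge cannot join two deficient vertices of the cell. Indeed, these would have been its only two deficient vertices at Breaker's preceding turn, and he would have claimed that edge. No free edge joins a deficient vertex of the cell to a deficient vertex of another cell or to an intermediate vertex. So the move is wasteful, or its other endpoint is a deficient high vertex.

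These moves are distinct for distinct cells, and each high vertex is used at most $k$ times while it is deficient. The number of wasteful moves is therefore at least
\[
\frac{m_0}{768\rho^2\Delta^{8\rho}}-\frac{2k\rho m_0}{\Delta^{10\rho}}\ge\frac{m_0}{\Delta^{9\rho}}\ge\frac{m}{2\Lambda}.
\]
This proves (a).

\medskip
(b) At least $m/4$ vertices have degree at most $4\rho$ in $G[U]$. If $b\ge3$, let $I$ be the set of these vertices and put $j=2$. If $b=2$, let $I$ be an independent subset of them of size at least $m/(20\rho)$ and put $j=1$. In both cases a move of Maker saturates at most $j$ vertices of $I$.

Breaker plays a box game. The box of a deficient vertex $v\in I$ consists of its free edges to deficient vertices, and he always claims an edge from a largest box. Let $u$ be the current number of deficient vertices in $I$. When he has claimed $i<b$ edges in the current round, put $y=u+j-ji/b$, so that $u\le y\le u+j$.

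From one of his claims to the next, $y$ drops by at most $j/b$, even across a move of Maker. Lowering the maximum box size by one takes at most $u$ claims, and so multiplies $y$ by at least $1-j/b$. Thus, when all boxes are empty,
\[
u+2\ge(1-j/b)^{4\rho}|I|.
\]
Each of these $u$ vertices requires its own wasteful move. Since also $w(G,b)\ge1/2$, we get $w(G,b)\ge(u+2)/6$. This is at least $me^{-16\rho/b}/24$ if $b\ge3$, and at least $m2^{-4\rho}/(120\rho)$ if $b=2$. Both bounds imply (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:breaker} and of the lower bound in Theorem \ref{t:hit}]
Let $2\le\rho\le2d$ be an integer and put
\[
m=\frac{\rho}{2p}\,d^{-4/\rho}\le n.
\]
For $x\le m$ and $q=p$, the bracket in \eqref{e:sparse} is at most $2/d$. So a.a.s.\ $G\sim\gnp$ satisfies the hypothesis of Lemma \ref{l:delay}.

For $b=1$, take $\rho=\lfloor\ln\ln d/(40\ln\ln\ln d)\rfloor$. Then $\ln\Lambda\le\sqrt{\ln d}$ for large $d$, and part (a) gives the first bound of Theorem \ref{t:breaker}.

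For $b\ge2$, take $\rho=\lceil b+\sqrt{b\ln d}\rceil$. Then
\[
m\ge\frac b{2p}\,e^{-4\sqrt{(\ln d)/b}}\qquad\text{and}\qquad\frac\rho b\le2+\sqrt{(\ln d)/b},
\]
and part (b) gives the second bound.

Finally, the hypothesis of Lemma \ref{l:delay} passes to spanning subgraphs. The graph in Theorem \ref{t:hit} is a.a.s.\ contained in $\mathcal G_{n,2\ln n/n}$, so its waste is at least $n/(\ln n)^{1+o(1)}$.
\end{proof}

\section{Open problems}\label{s:open}

\textbf{Small bias.} For $b=o(\ln d)$ our bounds differ by a factor $d^{o(1)}$. Is the waste $\Theta(b/p)$ in this range as well? The unbiased case may behave differently, since there Maker can answer each move of Breaker by covering one of its endpoints.

\medskip\noindent\textbf{Bounded waste.} For fixed $b$, Theorem \ref{t:breaker} shows that the waste is unbounded when $p\le n^{-\alpha}$ for some constant $\alpha>0$. For constant $p$, Theorem \ref{t:maker} gives only $O(\ln n)$. For which $p$ is the waste bounded?

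\medskip\noindent\textbf{Biased hitting times.} Let $b\ge2$ be fixed. In the random graph process, can Maker typically win with waste $o(n)$ at the first moment at which she can win at all?

\end{document}
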